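# A necessary and sufficient condition for the existence of measure-valued jump-diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson and Svaluto-Ferro gave sufficient conditions for solving martingale problems on generalized Wasserstein spaces. They require the generator to extend continuously to a compactification. We replace their conditions by a necessary and sufficient one. It uses no compactification, holds on every Polish space, and applies to each initial point separately. We deduce that their extension hypothesis can be replaced by boundedness, and that their linear tail condition can be relaxed to an Osgood condition, which is optimal. As an application we construct processes in every Wasserstein space with common noise, resampling and infinite-activity common jumps, for coefficients that are merely continuous.

## 1. Previous results

Let $S$ be a Polish space, $D\subset C_b(S)$ a linear space and $L:D\to C(S)$ a linear operator. A *solution of the martingale problem from $x\in S$* is an adapted càdlàg $S$-valued process $X$ with $X_0=x$ such that
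$$M^f_t=f(X_t)-f(x)-\int_0^tLf(X_s)\,ds$$
is a local martingale for every $f\in D$. We may assume that filtrations satisfy the usual conditions. We write $\|\cdot\|$ for the supremum norm and "bp" for bounded pointwise convergence.

### 1.1 The theorem of Larsson and Svaluto-Ferro

Let $E\subset\mathbb R^d$ be closed and noncompact. Let $w:\mathbb R^d\to[1,\infty)$ be smooth, with $w(x)\to\infty$ as $|x|\to\infty$. The space $\mathcal P_w$ consists of the probability measures $\mu$ on $E$ with $m(\mu):=\langle w,\mu\rangle<\infty$. Convergence means weak convergence together with convergence of $m$. Let $\mathcal D_w$ be the non-unital algebra generated by
$$f_\varphi(\mu)=\langle\varphi,\mu\rangle e^{-m(\mu)},\qquad\varphi\in C_c^\infty(\mathbb R^d).$$

Put $\mathcal P_w^\dagger=\mathcal P_w\cup\{\dagger\}$, where $\mu_n\to\dagger$ means $m(\mu_n)\to\infty=:m(\dagger)$. Suppose $Lf(\mu)\to0$ as $\mu\to\dagger$ for every $f\in\mathcal D_w$. A *possibly killed solution* is then a solution in $\mathcal P_w^\dagger$, with $f(\dagger)=Lf(\dagger)=0$.

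We use the following facts from [LS, Section 3]. Let $E^\Delta=E\cup\{\Delta\}$ be the one-point compactification of $E$. The space
$$\mathcal X=\{\nu\in M_+(E^\Delta):\langle1/w,\nu\rangle=1\}$$
is locally compact and Polish in the weak topology. The map $\mu\mapsto w\mu$ identifies $\mathcal P_w$ with the dense subspace $\{\nu:\nu(\{\Delta\})=0\}$. Under this identification,
$$m(\nu)=\nu(E^\Delta),\qquad f_\varphi(\nu)=\langle\varphi/w,\nu\rangle e^{-m(\nu)}.$$
The sets $\mathcal X_c=\{m\le c\}$ are compact, and $\mathcal D_w$ is dense in $C_0(\mathcal X)$.

**Theorem** ([LS, Theorem 3.4]). *Let $L:\mathcal D_w\to C(\mathcal P_w)$ be linear, and assume:*

**(i)** *If $f\in\mathcal D_w$ has a nonnegative maximum at $\mu\in\mathcal P_w$, then $Lf(\mu)\le0$.*

**(ii)** *Every $Lf$ extends to a function in $C_0(\mathcal X)$.*

**(iii)** *For each $c\ge1$ there are a constant $c'$, a function $\phi\ge0$ on $\mathcal X$, and pairs $(f_j,g_j)$ in the bp-closure of $\{(f,Lf|_{\mathcal X_c}):f\in\mathcal D_w\}$ such that*
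$$\sup_j(\|f_j\|+\|g_j^+\|)<\infty,\qquad f_j\to\phi\text{ pointwise},\qquad\{\phi=0\}\cap\mathcal X_c=\mathcal P_w\cap\mathcal X_c,\tag{1}$$
*and $\limsup_jg_j^+\le c'\phi$ on $\mathcal X_c$.*

*Then there is a possibly killed solution from every $\mu\in\mathcal P_w$. All such solutions stay in $\mathcal P_w$ if, in addition:*

**(iv)** *There are pairs $(f_n,g_n)$ in the bp-closure of the graph of $L$ with $(f_n,g_n^-)\to(1,0)$ in the bp sense.*

To my knowledge this is the best general existence theorem based on the positive maximum principle on $\mathcal P_w$. Its hypotheses are far from necessary. Condition (ii) fails even for a linear drift on $\mathbb R^2$ (Section 5).

### 1.2 Related work

On locally compact spaces, for densely defined operators, the positive maximum principle characterizes the existence of possibly killed solutions. See [EK, Theorem 4.5.4], and [GH, Theorem 3.9] for unbounded $Lf$.

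On more general spaces, functions with compact sublevel sets are used to construct càdlàg processes by Beznea and Röckner [BR1, BR2] and in generalized Feller theory [CMT]. These works start from a resolvent, a semigroup or a Markov process. Costantini and Kurtz [CK] use viscosity solutions on Polish spaces to prove uniqueness, assuming existence. For Brownian motion on manifolds, Mari and Valtorta [MV] prove the equivalence of non-explosion, a Liouville property and the Khas'minskii condition. Theorem 1 below has a similar form, but it starts from an abstract operator for which no process is known to exist.

## 2. New results

Call $V:S\to[0,\infty]$ *coercive* if $\{V\le r\}$ is compact for every finite $r$. Such a function is lower semicontinuous. When $1\in D$ and $L1=0$, the positive maximum principle reads
$$f\in D,\quad f(y)=\max_Sf\quad\Longrightarrow\quad Lf(y)\le0.\tag{PMP}$$

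**Theorem 1.** *Let $S$ be a Polish space. Let $D\subset C_b(S)$ be an algebra that contains the constants and separates points. Let $L:D\to C(S)$ be linear with $L1=0$. If (PMP) holds, the following are equivalent for each $x\in S$.*

**(a)** *The martingale problem has a solution from $x$.*

**(b)** *There is a coercive $W$ such that*
$$\sup\{f(x):f\in D,\ f\le\max(W,Lf)\text{ on }S\}<\infty.$$

**(c)** *There are $\lambda\ge0$ and a coercive $V$ with $V(x)<\infty$ such that $Lf(y)\le\lambda V(y)$ whenever $f\in D$ and $f-V$ attains its maximum at $y$.*

*Moreover, if there is a solution from every point, then (PMP) holds.*

The functions $Lf$ may be unbounded, $D$ need not generate the topology, and no range condition is imposed. The theorem applies in particular to Wasserstein spaces over infinite-dimensional base spaces. In the setting of [LS] it settles the existence question.

**Corollary 2.** *Let $L:\mathcal D_w\to C(\mathcal P_w)$ be linear. Extend it to $D=\mathbb R+\mathcal D_w$ by $L1=0$.*

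1. *There is a solution in $\mathcal P_w$ from every initial point if and only if (i) holds and (b), or equivalently (c), holds with $S=\mathcal P_w$ at every point.*
2. *Suppose every $Lf$ tends to $0$ at $\dagger$. There is a possibly killed solution from every initial point if and only if (i) holds and (b), or equivalently (c), holds with $S=\mathcal P_w^\dagger$ at every point of $\mathcal P_w$.*

We use criterion (b) to strengthen the theorem of [LS] in its own terms. A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1dr/\omega(r)=\infty$. Let $\mathcal G_c$ be the bp-closure of
$$\{(f,g)\in\mathcal D_w\times C(\mathcal X_c):Lf\le g\text{ on }\mathcal P_w\cap\mathcal X_c\},$$
where $f$ is regarded as a function on $\mathcal X$. Consider the conditions:

**(ii′)** Every $Lf$ is bounded and tends to $0$ at $\dagger$.

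**(iii′)** For each $c\ge1$ there are an Osgood modulus $\omega$, a function $\phi\ge0$ and pairs $(f_j,g_j)\in\mathcal G_c$ satisfying (1) and $\limsup_jg_j^+\le\omega(\phi)$ on $\mathcal X_c$.

Clearly (ii) and (iii) imply (ii′) and (iii′).

**Theorem 3.** *Both conclusions of [LS, Theorem 3.4] hold with (ii′) and (iii′) in place of (ii) and (iii).*

**Proposition 4.** *Let $\omega$ be any modulus that is not Osgood. There is an operator that satisfies (i), (ii), and (iii′) with this $\omega$, but has no possibly killed solution from any $\mu\in\mathcal P_w$.*

Theorem 3 is strictly more general than the theorem of [LS]. Its existence hypotheses survive multiplication of $L$ by any $0\le\kappa\in C_b(\mathcal P_w)$: replace $(f,g)$ by $(f,\|\kappa\|g^+)$. Condition (ii) is lost as soon as $\kappa$ has no limit at a point of $\mathcal X\setminus\mathcal P_w$ where some $Lf$ is nonzero.

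Theorem 5, in Section 5, applies criterion (c) to concrete generators.

## 3. Proof of Theorem 1

### 3.1 (a) implies (b)

The law of a càdlàg process $X$ is tight on the Skorokhod space. Hence there are compact sets $K_1\subset K_2\subset\cdots$ such that
$$T_n=\inf\{t:X_t\notin K_n\}\quad\text{satisfies}\quad\mathbb P(T_n<n)\le2^{-n}.\tag{2}$$

Let $X$ be a solution from $x$, and put $W=\sum_{n\ge1}1_{S\setminus K_n}$. Then $\{W\le k\}=K_{k+1}$ for integers $k\ge0$, so $W$ is coercive. Also
$$\sup_te^{-t}W(X_t)\le\xi:=\sum_ne^{-T_n},\qquad\mathbb E\xi\le\sum_n(e^{-n}+2^{-n})<2.$$

Let $f\le\max(W,Lf)$ and $T=\inf\{t:Lf(X_t)<f(X_t)\}$. At each time $t$ in this set we have $f(X_t)\le W(X_t)$. Right continuity gives $e^{-T}f(X_T)\le\xi$ on $\{T<\infty\}$. By integration by parts, $e^{-(t\wedge T)}f(X_{t\wedge T})$ is a bounded local submartingale, hence a submartingale. Therefore $f(x)\le\mathbb E\xi<2$.

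### 3.2 (b) implies (c)

We use Perron's method and Ishii's bump construction [I], carried out inside $D$. Put
$$\mathcal S=\{f\in D:f\le\max(W,Lf)\},\qquad V=\sup_{f\in\mathcal S}f.$$
We need two elementary facts.

*Separation.* If $K$ is compact and $y\notin K$, there is $\rho\in D$ with
$$\rho\ge0,\qquad\rho(y)=0,\qquad\rho\ge1\text{ on }K.\tag{3}$$
By compactness, a finite sum of functions $(f-f(y))^2$ will do.

*Convexity.* Let $\mathbf f=(f_1,\dots,f_k)\in D^k$ take values in a closed cube $Q$. If a polynomial $P$ is convex on $Q$, then
$$L(P(\mathbf f))\ge\nabla P(\mathbf f)\cdot L\mathbf f.\tag{4}$$
Indeed, $P(\mathbf f)-\nabla P(\mathbf f(y))\cdot\mathbf f$ has a minimum at $y$, so (PMP) applies. Every smooth convex function is a $C^1(Q)$-limit of such polynomials: approximate it in $C^2(Q)$ and add a small multiple of $|z|^2$.

**Gluing lemma.** *Let $f_1,\dots,f_k\in D$ and $F=\max_if_i$. Suppose that $Lf_i(y)\ge F(y)$ whenever $f_i(y)=F(y)>W(y)$. Then $F\le V$.*

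*Proof.* Fix $\delta>0$. The set $K=\{F\ge W+\delta\}$ is compact. Let $\Phi_n(z)=n^{-1}\log\sum_ie^{nz_i}$. This function is convex, and $\Phi_n(\mathbf f)\to F$ uniformly. The weights $\partial_i\Phi_n(\mathbf f)$ are nonnegative, sum to one, and are at most $e^{-n(F-f_i)}$.

On the compact set $K\cap\{Lf_i\le F-\delta/2\}$ the hypothesis gives $f_i<F$. So the $i$-th weight tends to zero uniformly there. Since each $Lf_i$ is bounded on $K$, for large $n$ we have
$$\nabla\Phi_n(\mathbf f)\cdot L\mathbf f\ge F-3\delta/4\quad\text{on }K.$$
Polynomial approximation and (4) now give $g\in D$ with $\|g-F\|\le\delta$ and $Lg\ge F-\delta$ on $K$.

The function $g-2\delta$ is at most $F-\delta$. So it is at most $L(g-2\delta)$ on $K$, and less than $W$ off $K$. Thus $g-2\delta\in\mathcal S$, and $V\ge F-3\delta$. ∎

We check that $V$ is coercive. It is lower semicontinuous, and $V\ge0$ because $0\in\mathcal S$. If $0\le a<W(y)$, take $\rho$ as in (3) for $K=\{W\le a\}$. Then $a(1-\rho)\le W$, so $V(y)\ge a$. Hence $V\ge W$, and $V$ is coercive. By (b), $V(x)<\infty$.

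We prove (c) with $\lambda=1$. Let $f-V$ attain its maximum at $y$. Then $V(y)<\infty$. After adding a constant to $f$, we have $f\le V$ and $f(y)=V(y)$. Suppose that $Lf(y)>f(y)$.

Choose $\eta\in(0,1)$ such that $y$ lies in the open set $U=\{Lf>f+2\eta\}$. Put $K=\{W\le\|f\|+1\}$, and take $\rho$ as in (3) for $y$ and $K\setminus U$. Choose $\varepsilon\in(0,\eta)$ with $2\varepsilon|L\rho|\le\eta$ on $K$. The function $f_0=f+\varepsilon-2\varepsilon\rho$ satisfies
$$f_0<W\text{ off }K,\qquad Lf_0\ge f_0\text{ on }K\cap U,\qquad f_0<V\text{ on }K\setminus U.$$
By compactness there are $f_1,\dots,f_k\in\mathcal S$ with $f_0<\max_{i\ge1}f_i$ on $K\setminus U$.

The family $f_0,\dots,f_k$ satisfies the hypothesis of the gluing lemma. For $i\ge1$ this holds because $f_i\in\mathcal S$. For $i=0$ it holds because $f_0=F>W$ can occur only in $K\cap U$. Hence $V(y)\ge f_0(y)=V(y)+\varepsilon$, a contradiction.

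### 3.3 (c) implies (a)

We adapt the implicit Markov chain approximation behind [EK, Theorem 4.5.4] so that it also controls $V$. We may assume $\lambda\ge1$.

**Step 1: a countable set of test functions.** There is a countable $D_0\subset D$ with the following property. For every $f\in D$, compact $K$ and $\varepsilon>0$, some $g\in D_0$ satisfies
$$\|g\|\le\|f\|+1,\qquad|g-f|+|Lg-Lf|\le\varepsilon\text{ on }K.\tag{5}$$

To construct it, fix countable bases of $S$ and $\mathbb R^2$. For each integer $N$ and each finite list of pairs $(U_j,I_j)$ of basic sets, select one $g\in D$ with $\|g\|\le N$ and $(g,Lg)(U_j)\subset I_j$ for all $j$, if there is one. Given $f$ and $K$, cover $K$ by finitely many $U_j$ that $(f,Lf)$ maps into sets $I_j$ of small diameter. The function selected for this list and $N=\lceil\|f\|\rceil$ satisfies (5).

Enlarge $D_0$ so that it is closed under squaring, and enumerate it as $f_1,f_2,\dots$. By Stone–Weierstrass, $D_0$ is dense in $C_b(S)$ for uniform convergence on compact sets.

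**Step 2: Markov chains.** Fix $n$. For $i\le n$ let $a_i=1_{\{V\le n\}}Lf_i$, a bounded function. Choose $0<h\le1/n$ with $\lambda h\le1/2$ and $h\|a_i\|\le1/n$ for all $i\le n$. Put $g_i=f_i-ha_i$. Write $\mathbf f,\mathbf a,\mathbf g$ for the corresponding vectors.

Let $S_0=\{V<\infty\}$, and let $C\subset\mathbb R^{n+1}$ be the convex hull of
$$\{(\mathbf g(z),r):z\in S_0,\ r\ge(1-\lambda h)V(z)\}.$$
We claim that $(\mathbf f(y),V(y))\in\overline C$ for every $y\in S_0$. Otherwise there are $\theta\in\mathbb R^n$ and $b\in\mathbb R$ with
$$\theta\cdot\mathbf f(y)-bV(y)>\sup_{(u,r)\in C}(\theta\cdot u-br).$$
Necessarily $b\ge0$. Since $r\ge0$ on $C$, the inequality persists if $b$ is increased slightly. After scaling we may thus take $b=1$.

By coercivity, $\theta\cdot\mathbf f-V$ attains its maximum at some $z\in S_0$. By (c), $\theta\cdot\mathbf a(z)\le\lambda V(z)$; this is trivial if $V(z)>n$. Therefore
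$$\theta\cdot\mathbf g(z)-(1-\lambda h)V(z)\ge\theta\cdot\mathbf f(z)-V(z)\ge\theta\cdot\mathbf f(y)-V(y).$$
This contradiction proves the claim.

So for each $y\in S_0$ there is a finitely supported probability $P(y,\cdot)$ on $S_0$ with
$$|Pg_i(y)-f_i(y)|\le h^2\quad(i\le n),\qquad(1-\lambda h)PV(y)\le V(y)+h^2.$$
Only countably many states can be reached from $x$, so no measurable selection is needed. Let $X^n$ be the continuous-time chain started at $x$ with generator $A_n=(P-I)/h$. On its state space,
$$|g_i-f_i|\le1/n,\qquad|A_ng_i-1_{\{V\le n\}}Lf_i|\le1/n,\qquad A_nV\le2\lambda(1+V).\tag{6}$$
Localizing at the jump times shows that $e^{-2\lambda t}(1+V(X^n_t))$ is a nonnegative supermartingale. Hence
$$\mathbb P\Big(\sup_{s\le t}V(X^n_s)>R\Big)\le e^{2\lambda t}(1+V(x))/R.\tag{7}$$

**Step 3: tightness.** Fix $f\in D_0$ and $R$, and let $n$ be so large that $f,f^2\in\{f_1,\dots,f_n\}$. Let $Y$ be $X^n$ stopped on leaving $\{V\le R\}$. For a bounded stopping time $T$ and $u\in\{f,f^2\}$, (6) gives
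$$\big|\mathbb E[u(Y_{T+\delta})-u(Y_T)\mid\mathcal F_T]\big|\le\frac2n+\delta\Big(1+\sup_{\{V\le R\}}|Lu|\Big).$$
The identity $(b-a)^2=b^2-a^2-2a(b-a)$ then yields
$$\mathbb E\big[(f(Y_{T+\delta})-f(Y_T))^2\big]\le C_{f,R}(\delta+1/n).$$
Together with (7), this verifies Aldous' criterion [A]. So the real processes $f(X^n)$ are tight.

By [EK, Theorem 3.9.1], a sequence $X^n$ is tight if it satisfies compact containment and $f(X^n)$ is tight for all $f$ in a subset of $C_b(S)$ that is dense for uniform convergence on compact sets. Compact containment is (7). Passing to a subsequence and using Skorokhod's representation, we may assume that $X^n\to X$ almost surely in the Skorokhod topology. In particular $X_0=x$.

**Step 4: the limit.** Since $Lf$ may be unbounded, we first form bounded martingales. For functions $g,a$ and a process $Y$, set
$$Z_t=e^{-\int_0^t|a(Y_s)|ds},\qquad N_t[g,a,Y]=Z_tg(Y_t)-\int_0^tZ_s\,(a-|a|g)(Y_s)\,ds.$$
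Then $|N|\le1+2\|g\|$. By integration by parts, $N$ is a martingale if and only if $M=g(Y)-\int_0^\cdot a(Y_s)ds$ is a local martingale. The two are related by $dN=Z\,dM$.

Fix $f\in D_0$, and let $g^{(n)}$ be its approximation from Step 2. Then $N^n=N[g^{(n)},A_ng^{(n)},X^n]$ are uniformly bounded martingales. By (6) and (7), $A_ng^{(n)}(X^n)-Lf(X^n)\to0$ locally uniformly in probability. Since $Lf$ is continuous, $Lf(X^n)\to Lf(X)$ in the Skorokhod topology. Along almost every path, this convergence is thus locally bounded and holds at almost every time.

It follows that $N^n_t\to N_t:=N_t[f,Lf,X]$ in $L^1$ whenever $X$ is almost surely continuous at $t$. For such times $s_j\le s<t$ and for $\psi_j\in C_b(S)$, we obtain
$$\mathbb E\Big[(N_t-N_s)\prod_j\psi_j(X_{s_j})\Big]=0.$$
By right continuity, $N$ is a martingale in the augmented filtration of $X$. So $M^f$ is a local martingale for every $f\in D_0$.

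Now let $f\in D$. Take $K_n,T_n$ as in (2), so that $T_n\uparrow\infty$ and $X$ stays in $\bigcup_nK_n$ almost surely. Choose $u_j\in D_0$ by (5) with $K=K_j$ and $\varepsilon=1/j$. For fixed $n$ and $t$, the martingales $M^{u_j}_{\cdot\wedge T_n}$ converge boundedly on $[0,t]$ to $M^f_{\cdot\wedge T_n}$. So $M^f$ is a local martingale, and (a) holds.

### 3.4 Necessity of (PMP)

Suppose $f(x)=\max f$ and $Lf(x)=2a>0$. Let $X$ be a solution from $x$, and put $T=\inf\{t:Lf(X_t)<a\}>0$. Then $-M^f_{t\wedge T}\ge a(t\wedge T)$. But a nonnegative local martingale starting at zero vanishes identically. This contradiction completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Let $\overline S=\mathcal X\cup\{\dagger\}$ be the one-point compactification of $\mathcal X$. The sets
$$B_k=\{\nu\in\mathcal X_k:\nu(\{\Delta\})\ge1/k\}$$
are compact and increasing, and $\mathcal P_w^\dagger=\overline S\setminus\bigcup_kB_k$. So $\mathcal P_w^\dagger$ and its open subset $\mathcal P_w$ are Polish. The algebra $D$ separates their points. Every $f\in\mathcal D_w$ has $\sup_{\mathcal P_w}f\ge0=f(\dagger)$, so (i) is equivalent to (PMP) on either space. The constant process solves the problem from $\dagger$. Now apply Theorem 1. ∎

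## 4. Proofs of Theorem 3 and Proposition 4

Let $S=\mathcal P_w^\dagger$ and $D=\mathbb R+\mathcal D_w\subset C(\overline S)$. Assume (i), (ii′) and (iii′), and fix $x\in\mathcal P_w$.

Every $f\in D$ attains its maximum over $\overline S$ at some point of $S$. This is essentially [LS, Lemma 3.6(ii)], and we recall the argument. Write $f$ as a polynomial in finitely many $f_{\varphi_i}$. A point of $\overline S\setminus S$ has the form $\nu=w\mu+t\delta_\Delta$, and $f_{\varphi_i}(\nu)=e^{-t}f_{\varphi_i}(\mu)$. Take $z\in E$ outside the supports of the $\varphi_i$. Then
$$f_{\varphi_i}((1-s)\mu+s\delta_z)=(1-s)e^{-s(w(z)-m(\mu))}f_{\varphi_i}(\mu).$$
The prefactor equals $e^{-t}$ for some $s\in(0,1)$. So the value $f(\nu)$ is also taken on $\mathcal P_w$.

**Step 1: barriers.** *For each integer $k\ge m(x)$ there is $u_k\in D$ with*
$$u_k\ge0\text{ on }\overline S,\quad u_k\ge1\text{ on }B_k,\quad u_k(x)\le2^{-k},\quad Lu_k\le2^{-k}\text{ on }\mathcal P_w\cap\mathcal X_k.\tag{8}$$

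Put $\varepsilon=2^{-k}$. Let $\Gamma$ be the convex cone of pairs $(u,g)\in D\times C(\mathcal X_k)$ with $Lu\le g$ on $\mathcal P_w\cap\mathcal X_k$. Suppose that no $u_k$ exists. Then the convex set
$$\{(u,\ u-1,\ \varepsilon-u(x),\ \varepsilon-g):(u,g)\in\Gamma\}\subset C(\overline S)\times C(B_k)\times\mathbb R\times C(\mathcal X_k)$$
misses the open cone of strictly positive elements. By the Hahn–Banach and Riesz theorems, there are finite positive measures $\alpha,\beta,\pi$ on $\overline S,B_k,\mathcal X_k$ and a number $a\ge0$, not all zero, such that
$$\int u\,d\alpha+\int(u-1)\,d\beta+a(\varepsilon-u(x))+\int(\varepsilon-g)\,d\pi\le0\quad\text{on }\Gamma.$$
Since $\Gamma$ is a cone, it follows that
$$\int u\,d(\alpha+\beta)\le au(x)+\int g\,d\pi\quad\text{on }\Gamma.\tag{9}$$
If $\beta=0$, the pair $(0,0)$ gives $a=0$ and $\pi=0$. Then (9) for $(1,0)$ gives $\alpha=0$. Hence $\beta\ne0$.

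For $\delta>0$ define the increasing concave $C^1$ function
$$\Phi_\delta(r)=\int_0^r\frac{ds}{\delta+\omega(s^+)},$$
with $\omega$ from (iii′) for $c=k$. Let $(u,g)\in\Gamma$, and let $J$ be a compact interval containing the range of $u$. If a polynomial $P$ is increasing and concave on $J$, then $(P(u),P'(u)g)\in\Gamma$ by (4). Integrating the Bernstein polynomials of $\Phi_\delta'$ gives such polynomials converging to $\Phi_\delta$ in $C^1(J)$. So (9) yields
$$\int\Phi_\delta(u)\,d(\alpha+\beta)\le a\Phi_\delta(u(x))+\int\Phi_\delta'(u)g\,d\pi.$$

By dominated convergence this inequality extends to $\mathcal G_k$, with the convention $u(\dagger)=0$. Apply it to the pairs $(f_j,g_j)$ of (iii′), and bound $g_j$ by $g_j^+$. Since $\phi\ge0$ and $\phi(x)=0$, the reverse Fatou lemma gives
$$\int\Phi_\delta(\phi)\,d\beta\le\int\frac{\omega(\phi)}{\delta+\omega(\phi)}\,d\pi\le\pi(\mathcal X_k).$$
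On $B_k$ we have $\phi>0$. By the Osgood condition, $\Phi_\delta(\phi)\uparrow\infty$ there as $\delta\downarrow0$. This contradicts $\beta\ne0$ and proves (8).

**Step 2: a slowed-down operator satisfies (b).** Choose a continuous $\gamma:[1,\infty)\to(0,1]$ with $\gamma(r)\|Lu_k\|\le2^{-k}$ whenever $r\ge k$. This imposes only finitely many constraints on each bounded interval. Put $L'f=\gamma(m)Lf$ and $L'f(\dagger)=0$. Then $L'$ maps $D$ into $C_b(S)$ and satisfies (PMP). Moreover $L'u_k\le2^{-k}$ on all of $S$.

Let $U_N=\sum_{m(x)\le k\le N}u_k$ and $W=\sup_NU_N$. The function $W$ is lower semicontinuous on the compact space $\overline S$, and infinite on $\bigcup_kB_k=\overline S\setminus S$. So it is coercive on $S$.

Let $f\in D$ satisfy $f\le\max(W,L'f)$ on $S$. Let $y_N\in S$ maximize $f-U_N$. Since $U_N(x)\le1$, maximality and (PMP) give
$$U_N(y_N)\le f(y_N)-f(x)+1,\qquad L'f(y_N)\le L'U_N(y_N)\le1.$$
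Along a subsequence, $y_N\to y\in\overline S$. As the $U_N$ are continuous and increasing in $N$, we get $W(y)\le f(y)-f(x)+1$. In particular $y\in S$, and so $L'f(y)\le1$ by continuity on $S$. Hence $f(y)\le W(y)+1$, and $f(x)\le2$.

By Theorem 1, the problem for $L'$ has an $S$-valued solution $Y$ from $x$.

**Step 3: time change.** Define
$$\sigma_k=\inf\{s:m(Y_s)>k\},\qquad\zeta=\lim_k\sigma_k,\qquad A_s=\int_0^{s\wedge\zeta}\gamma(m(Y_r))\,dr.$$
Put $\eta=A_\infty$ and $\theta_t=\inf\{s:A_s>t\}\wedge\zeta$. Let $X_t=Y_{\theta_t}$ for $t<\eta$, and $X_t=\dagger$ for $t\ge\eta$. This process is right-continuous and adapted to $(\mathcal F_{\theta_t})$. It has left limits in $S$, except possibly at $\eta$.

Let $f\in\mathcal D_w$. Since $\theta_t\wedge\sigma_k\le t/\min_{[1,k]}\gamma$, optional sampling shows that
$$f(Y_{\theta_t\wedge\sigma_k})-\int_0^{t\wedge A_{\sigma_k}}Lf(X_r)\,dr$$
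is a martingale. It is bounded by $\|f\|+t\|Lf\|$. If $t<\eta$, the first term equals $f(X_t)$ for large $k$. If $t\ge\eta$, all $\sigma_k$ are finite and $m(Y_{\sigma_k})\ge k$, so the first term tends to $0=f(X_t)$. Letting $k\to\infty$, we find that $f(X_t)-\int_0^tLf(X_r)dr$ is a martingale.

A right-continuous martingale has left limits almost surely, and countably many $f\in\mathcal D_w$ separate the points of $\overline S$. Hence $X_{\eta-}$ exists in $\overline S$ on $\{\eta<\infty\}$. If $\zeta<\infty$, it equals $Y_{\zeta-}\in S$. If $\zeta=\infty$, it equals $\lim_kY_{\sigma_k}=\dagger$. So $X$ is càdlàg in $S$, and it is a possibly killed solution.

**Step 4: no killing under (iv).** Let $X$ be any possibly killed solution from $x$. Define $\sigma_k$ and $\zeta$ as above, now from $X$. Stopping at $\sigma_k$ and letting $k\to\infty$ gives
$$\mathbb E[f(X_t);\,t<\zeta]=f(x)+\mathbb E\int_0^{t\wedge\zeta}g(X_s)\,ds$$
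for $f\in\mathcal D_w$ and $g=Lf$. This identity extends to the bp-closure of the graph. The pairs in (iv) then give $\mathbb P(t<\zeta)=1$ for every $t$. Theorem 3 is proved. ∎

**Proof of Proposition 4.** For $\nu\in\mathcal X$ put
$$Lf(\nu)=\frac d{dt}\Big|_{t=0+}f(\nu+t\delta_\Delta).$$
This is a derivation of $\mathcal D_w$ with $Lf_\varphi=-f_\varphi$, so (ii) holds. A maximum over $\mathcal P_w$ is a maximum over $\mathcal X$, so (i) holds.

Suppose $X$ is a possibly killed solution from $\mu$. Since $L(f_\varphi^2)=-2f_\varphi^2$, both $e^tf_\varphi(X_t)$ and its square are martingales. So $e^tf_\varphi(X_t)$ is constant, that is, $f_\varphi(X_t)=f_\varphi(w\mu+t\delta_\Delta)$ almost surely. Countably many $f_\varphi$ separate the points of $\overline S$. Hence $X_t=w\mu+t\delta_\Delta$, which is not in $S$ for $t>0$. So there is no solution.

It remains to verify (iii′) with the given $\omega$. Let $\Psi$ be the inverse of $r\mapsto\int_0^rds/(\omega(s)\wedge1)$, extended by zero to negative arguments. Then $\Psi\in C^1(\mathbb R)$, $\Psi>0$ on $(0,\infty)$, and $0\le\Psi'\le\omega(\Psi)$.

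Take $0\le\psi_j\uparrow1$ in $C_c^\infty(\mathbb R^d)$. Then $(f_{\psi_j},f_{\psi_jw})$ converges in the bp sense to $\mathbf y(\nu)=(e^{-m(\nu)},\nu(E)e^{-m(\nu)})$. So
$$(F(\mathbf y),\,-\mathbf y\cdot\nabla F(\mathbf y))\in\mathcal G_c$$
for polynomials $F$ with $F(0)=0$. By approximation, this holds for all $F\in C^1(\mathbb R^2)$ with $F(0)=0$.

Choose $0\le\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $[1,c]$. Let
$$F(y)=\chi(-\log y_1)\,\Psi(-\log y_1-y_2/y_1)$$
for $y_1>0$, and $F(y)=0$ otherwise. On $\mathcal X_c$ the resulting pair is $\big(\Psi(\nu(\{\Delta\})),\Psi'(\nu(\{\Delta\}))\big)$. Taken as a constant sequence, it has the required properties. ∎

## 5. Common noise, resampling and jumps

Let $E=\mathbb R^d$, $p>0$, $[x]=(1+|x|^2)^{1/2}$ and $w(x)=[x]^p$. Then $\mathcal P_w$ is the Wasserstein space of order $p$. Put $\varrho(\mu)=m(\mu)^{1/\max(p,2)}$. We take the following coefficients, each jointly continuous in $\mu\in\mathcal P_w$ and the space variables.

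- A vector $b_\mu(x)$ and matrices $\sigma_\mu(x),\tau_\mu(x)$, with $|b|+|\sigma|+|\tau|\le C([x]+\varrho(\mu))$. The columns of $\tau$ are denoted by $\tau^j$.
- A resampling rate $\alpha_\mu(x,y)\ge0$, bounded by a continuous function of $\mu$.
- Jump sizes $\beta_\mu(x,u)\in\mathbb R^d$, measurable in $u$ on a $\sigma$-finite measure space $(U,\mathsf n)$. They satisfy $|\beta_\mu(x,u)|\le r(u)[x]$, where
$$\int\big(r^21_{\{r\le1/2\}}+r^p1_{\{r>1/2\}}\big)\,d\mathsf n<\infty.$$

Let $D$ consist of the functions $f(\mu)=F(\langle\varphi,\mu\rangle)$, with $F\in C_b^2(\mathbb R^k)$ and $\varphi=(\varphi_1,\dots,\varphi_k)$, $\varphi_i\in C_c^\infty(\mathbb R^d)$. When $\alpha=0$ we also allow $\varphi_i=w$, so that $D\supset\mathcal D_w$. When $\alpha\neq0$ we exclude $w$, since the resampling term could then be infinite. Write
$$f'_\mu=\sum_i\partial_iF(\langle\varphi,\mu\rangle)\varphi_i,\qquad q_\mu(z)=z^\top\nabla^2F(\langle\varphi,\mu\rangle)z.$$
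With $\#$ denoting push-forward, define $L=L_1+L_2+L_3+L_4$ by
$$\begin{aligned}
L_1f(\mu)&=\big\langle b_\mu\cdot\nabla f'_\mu+\tfrac12\operatorname{tr}(\sigma_\mu\sigma_\mu^\top\nabla^2f'_\mu),\mu\big\rangle,\\
L_2f(\mu)&=\tfrac12\sum_j\Big(\big\langle(\tau^j_\mu)^\top\nabla^2f'_\mu\,\tau_\mu^j,\mu\big\rangle+q_\mu\big(\langle\tau_\mu^j\cdot\nabla\varphi,\mu\rangle\big)\Big),\\
L_3f(\mu)&=\tfrac12\iint\alpha_\mu(x,y)\,q_\mu(\varphi(x)-\varphi(y))\,\mu(dx)\mu(dy),\\
L_4f(\mu)&=\int\Big(f\big((\mathrm{id}+\beta_\mu(\cdot,u))_\#\mu\big)-f(\mu)-1_{\{r(u)\le1/2\}}\langle\beta_\mu(\cdot,u)\cdot\nabla f'_\mu,\mu\rangle\Big)\,\mathsf n(du).
\end{aligned}$$
These terms describe individual motion, common noise, Fleming–Viot resampling and common jumps.

**Theorem 5.** *The martingale problem for $(L,D)$ has a solution, càdlàg in $\mathcal P_w$ and never killed, from every $\mu_0\in\mathcal P_w$.*

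The corresponding results in [LS, Section 7] require the coefficients to extend continuously to $\mathcal X$. They also require the normalized coefficients to have direction-independent limits as $|x|\to\infty$. The common jumps treated there are bounded and of finite activity. For weak existence of McKean–Vlasov equations with Brownian common noise by other methods, see [HSS].

To see how restrictive (ii) is, take $d=p=2$ and $b(x)=(-x_1,0)$, with all other coefficients zero. For $i=1,2$, the measures $\mu_n^i=(1-n^{-2})\delta_0+n^{-2}\delta_{ne_i}$ converge in $\mathcal X$ to $\delta_0+\delta_\Delta$. But $Lf_\varphi(\mu_n^1)\to2e^{-2}\varphi(0)$ and $Lf_\varphi(\mu_n^2)\to0$. So (ii) fails.

*Proof of Theorem 5.* We verify (c) with a de la Vallée-Poussin function. Such functions are used to localize measure-valued martingales in [CKLS].

**The function $V$.** Choose $R_1\ge2$ and $R_{k+1}\ge R_k^2$ such that
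$$\int_{[x]>R_k}[x]^p\,d\mu_0+\int_{1+r>R_k}(1+r)^p\,d\mathsf n\le2^{-k}.$$
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $s\ge1$ put
$$\ell(s)=1+\sum_k\chi(s/R_k),\qquad G(s)=s^p\ell(s).$$
Let $v(x)=G([x])$ and $V(\mu)=\langle v,\mu\rangle$. Since $v/w\to\infty$, the function $V$ is coercive on $\mathcal P_w$. The choice of $R_k$ gives $V(\mu_0)<\infty$ and $\int_{r>1/2}G(1+r)\,d\mathsf n<\infty$.

The intervals $(R_k,2R_k)$ are disjoint, so $|\nabla^jv(x)|\le Cv(x)[x]^{-j}$ for $j=1,2$. Also $\chi(s^2/R_{k+2})\le\chi(s/R_k)$, so $\ell(s^2)\le\ell(s)+2$. Applying this to $\max(s,t)$ gives $G(st)\le3G(s)G(t)$. Since $[\,\cdot\,]$ is $1$-Lipschitz, for $|z|\le r[x]$ we obtain
$$v(x+z)\le3G(1+r)v(x).$$
If also $r\le1/2$, Taylor's formula gives
$$|v(x+z)-v(x)-z\cdot\nabla v(x)|\le Cr^2v(x).$$

Define $LV$ on $\{V<\infty\}$ by the formulas for $L$, with $V'_\mu=v$ and $q_\mu=0$. The estimates above show that the integrals converge, and that
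$$|LV(\mu)|\le C\big\langle(1+\varrho(\mu)^2[\,\cdot\,]^{-2})v,\mu\big\rangle.$$
We have $\varrho(\mu)^2[x]^{p-2}\le m(\mu)+[x]^p$. This is Young's inequality for $p>2$ and is immediate for $p\le2$. Since $s^p$ and $\ell(s)$ are both nondecreasing, Chebyshev's integral inequality gives $m(\mu)\langle\ell([\,\cdot\,]),\mu\rangle\le V(\mu)$. Therefore $LV\le\lambda V$ for a constant $\lambda$.

**The maximum principle.** Let $H=f$ or $H=f-V$, with $f\in D$. Suppose $H$ attains its maximum at $\mu$. We show that $L_iH(\mu)\le0$ for each $i$.

For $x\in\operatorname{supp}\mu$, let $\mu^x_\varepsilon$ be $\mu$ conditioned on the ball of radius $\varepsilon$ about $x$. For any $z\in\mathbb R^d$, differentiate $H(\mu+t(\delta_z-\mu_\varepsilon^x))$ at $t=0+$ and let $\varepsilon\to0$. This gives $H'_\mu(z)\le H'_\mu(x)$. Hence $\nabla H'_\mu=0$ and $\nabla^2H'_\mu\le0$ on $\operatorname{supp}\mu$, and so $L_1H(\mu)\le0$. The compensator in $L_4H(\mu)$ vanishes, so $L_4H(\mu)\le0$ by maximality.

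For $x,y\in\operatorname{supp}\mu$, the measure $\mu+t(\mu^x_\varepsilon-\mu^y_\varepsilon)$ is a probability for small $|t|$. Take the second derivative of $H$ at $t=0$ and let $\varepsilon\to0$. This gives $q_\mu(\varphi(x)-\varphi(y))\le0$, so $L_3H(\mu)\le0$.

Finally, the bounds on $v$ justify differentiating under the integral sign in
$$L_2H(\mu)=\frac12\sum_j\frac{d^2}{dt^2}\Big|_{t=0}H\big((\mathrm{id}+t\tau^j_\mu)_\#\mu\big)\le0.$$

The case $H=f$ gives (PMP). Applied to the zero function, it also shows that $Lf$ does not depend on the representation of $f$. The case $H=f-V$ gives $Lf(\mu)\le LV(\mu)\le\lambda V(\mu)$, which is (c).

**Continuity of $Lf$.** Let $\mu_n\to\mu$ in $\mathcal P_w$, so that $w$ is uniformly integrable for $(\mu_n)$. If continuous functions $h_n$ converge locally uniformly to $h$ and $|h_n|\le Cw$, then $\langle h_n,\mu_n\rangle\to\langle h,\mu\rangle$. This gives the continuity of $L_1f$, of $L_2f$, and of the integrand of $L_4f$ for each $u$. The same argument for bounded functions and $\mu_n\otimes\mu_n$ handles $L_3f$.

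By Taylor's formula, the integrand of $L_4f$ is bounded by $Cr^2m(\mu)^2$ on $\{r\le1/2\}$. It is bounded by $2\|f\|$ on $\{r>1/2\}$, a set of finite measure. So $L_4f$ is continuous by dominated convergence.

The algebra $D$ contains the constants and separates points, and $L1=0$. Theorem 1 now gives a solution from $\mu_0$. ∎
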